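\documentclass[11pt]{amsart}

\title[Borel completeness for models of arithmetic]{A short proof of
  Borel completeness for models of arithmetic, their cuts and their
  automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb,mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}

\begin{document}
\begin{abstract}
  Coskey and Kossak showed that three classification problems are
  Borel complete: those for the countable models of a completion of
  Peano Arithmetic, for the recursively saturated elementary cuts of a
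  countable recursively saturated model, and for the automorphisms of
  such a model.  We give a short proof of all three results in full
  generality.  It uses neither Ramsey's theorem nor any uniqueness,
  primeness or rigidity result for satisfaction classes.
\end{abstract}
\maketitle

\section{Introduction}

Countable models of Peano Arithmetic ($\PA$) are as hard to classify
as countable structures can be.  Coskey and Kossak \cite{CK} proved
this for the models of each completion of $\PA$.  They also proved it
for the recursively saturated elementary cuts, and for the
automorphisms, of each countable recursively saturated model.  The
purpose of this note is to obtain these three results by a short
argument which assumes no structure theory for models of arithmetic.

Let us first fix the terminology.  The structures with domain $\omega$
for a given countable language form a standard Borel space.  A
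\emph{Borel reduction} from one Borel class of such structures to
another is a Borel map $F$ such that $A\cong B$ iff $F(A)\cong F(B)$.

\begin{defn}
  A Borel class of countable structures, or its isomorphism relation,
  is \emph{Borel complete} iff the class of countable models of every
  $\mathcal L_{\omega_1,\omega}$-sentence has a Borel reduction to it.
\end{defn}

Friedman and Stanley \cite[Theorem~3]{FS} proved that the linear
orders with domain $\omega$ form a Borel complete class.  As in
\cite{CK}, our task is therefore to encode a linear order $I$, and we
do so with Gaifman's models $M(I)$ from \cite{Gai}.

The usual treatment of $M(I)$ begins by formalizing Ramsey's theorem
for each exponent.  This yields an indiscernible type, which is then
shown to be strongly definable, and from this the gaps of $M(I)$ are
computed.  (See \cite[Chapter~3]{KS}, or the detailed adaptation to
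set theory in \cite{CCD}.)  We shall get the definability property
directly from the pigeonhole principle, after which indiscernibility,
the gaps and conservativity take a few lines each.  This part of the
note is a shorter arrangement of ideas due to MacDowell and Specker
\cite{MS} and to Gaifman.

The larger saving concerns cuts and automorphisms.  Coskey and Kossak
expand a recursively saturated model by a satisfaction class $S$, form
the pair $(M(I+1),M(I))$ in the expanded language, and discard $S$.
The difficulty is to find $I$ again.  They treat one particular model
in detail, recovering $S$ by means of a uniqueness lemma for full
satisfaction classes.  For an arbitrary model they indicate a
modification resting on two further results, namely the existence of a
satisfaction class which makes the model prime, and a rigidity lemma
for end extensions \cite[Theorem~10.5.2 and Lemma~10.5.3]{KS}.  The
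theorem on automorphisms is then deduced from the one on cuts.

We keep their pairs, but make no attempt to recover $S$.  The pair
determines $S$ on the cut up to interdefinability with parameters, and
hence determines a final segment of the linear order.  This is enough
if the order consists of the same information repeated $\omega$ times.
The device of using final segments to absorb parameters comes from the
work of Rast and Sahota \cite{RS} on o-minimal theories.  For
automorphisms we need even less, since $I$ can be read off from the
way the orbits are ordered.

In the next section we construct $M(I)$ and treat arbitrary countable
models.  The third section deals with cuts, and the fourth with
automorphisms.  Apart from compactness and routine coding in $\PA$, we
quote just two results: the theorem of Friedman and Stanley, and the
resplendency of countable recursively saturated structures.

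\section{Models built along a linear order}\label{models}

In this section $M$ is a countable model of $\PA$, possibly expanded
by an extra predicate, which satisfies induction for all formulas of
its language.  Formulas may contain constants for the elements of $M$,
and \emph{term} means Skolem term.  We use the same name for a
definable subset of $M$ and for its interpretation in an elementary
extension.  Angle brackets denote the usual coding of tuples.

In an elementary extension of $M$, write $b\ll c$ iff $c$ is greater
than every element definable from parameters $\leq b$.  Observe that
$b_1,\dots,b_n\ll c$ implies $t(b_1,\dots,b_n)\ll c$ for each term
$t$.  The values of $t$ at arguments $\leq x$ are bounded by the
nondecreasing term $\max\{t(x_1,\dots,x_n):x_1,\dots,x_n\leq x\}$.
Hence $b\ll c$ fails iff $c\leq t(b)$ for some nondecreasing unary
term $t$, and the latter relation is a linear preorder.  Its
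equivalence classes are called \emph{gaps}.  They are convex, and they
are ordered by $\ll$.

All of the combinatorics that we need is in the following lemma.

\begin{lem}\label{thin}
  For every formula $\vp(u,y)$, every unbounded definable
  $X\subseteq M$ has an unbounded definable subset $Y$ such that
  \begin{equation}\tag{$*$}
    \vp(u,y)\leftrightarrow\vp(u,z)\quad
    \text{whenever $x,y,z\in Y$ and $u\leq x<y<z$.}
  \end{equation}
\end{lem}

\begin{proof}
  We argue inside $M$.  Let $w(x,y)$ be the binary string of the truth
  values of $\vp(0,y),\dots,\vp(x,y)$.  Call a string of length $x+1$
  \emph{frequent} iff it equals $w(x,y)$ for unboundedly many
  $y\in X$.  Nonempty initial segments of frequent strings are
  frequent.  By the pigeonhole principle, there are frequent strings
  of every positive length, and each has frequent extensions of every
  greater length.  So if $\sigma(x)$ is the lexicographically least
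  frequent string of length $x+1$, then $\sigma(x')$ extends
  $\sigma(x)$ whenever $x\leq x'$.

  Let $y_0=\min X$, and let $y_{k+1}$ be the least $y\in X$ above
  $y_k$ with $w(y_k,y)=\sigma(y_k)$.  For $j<k$ we then have
  $w(y_j,y_k)=\sigma(y_j)$, which does not depend on $k$.  Thus
  $Y=\{y_k:k\in M\}$ is as required.
\end{proof}

List the formulas $\vp(u,y)$ as $\vp_0,\vp_1,\dots$, and choose
unbounded definable sets $X_0\supseteq X_1\supseteq\cdots$ such that
$X_n$ satisfies $(*)$ for $\vp_n$.  Put
\[p(y)=\{y\in X_n:n\in\omega\}\cup\{y>m:m\in M\}\;.
\]
For $\vp=\vp_n$, let $\vp^\infty(u)$ be the formula saying that
$\vp(u,y)$ holds for all sufficiently large $y\in X_n$.

\begin{lem}\label{key}
  Suppose that $a$ realizes $p$ in an elementary extension of $M$.
  \begin{enumerate}
  \item[(a)] $0\ll a$, and $a\ll a'$ for every realization $a'>a$ of
    $p$.
  \item[(b)] If $u\ll a$, then $\vp(u,a)\leftrightarrow\vp^\infty(u)$
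    for every formula $\vp$.
  \item[(c)] If $u\ll a$ and $b=t(u,a)$ for a term $t$, then either
    $b$ is in the gap of $a$, or $b$ is definable from $u$.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a) Each $t(0)$ belongs to $M$, and so is less than $a$.  Next,
  given a term $t$, let $\vp_n$ be the formula $t(u)<y$, and pick
  $z\in X_n$ above both $t(a)$ and $a'$.  Applying $(*)$ with $u=x=a$
  and $y=a'$, we get $t(a)<a'$.

  (b) Let $\vp=\vp_n$.  The least $x\in X_n$ with $x\geq u$ is
  definable from $u$, so $x<a$.  By $(*)$, we have
  $\vp(u,a)\leftrightarrow\vp(u,z)$ for all $z\in X_n$ above $a$.

  (c) Since $b$ is definable from parameters $\leq a$, we do not have
  $a\ll b$.  So if $b$ is outside the gap of $a$, then $b\ll a$, and
  hence $\seq{u,b}\ll a$.  Let $\vp_n(\seq{u,v},y)$ express that
  $t(u,y)=v$.  By (b), we have $t(u,y)=b$ for all sufficiently large
  $y\in X_n$.  This defines $b$ from $u$.
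\end{proof}

Now let $I$ be a linear order.  Every finite part of $p$ is satisfied
by arbitrarily large elements of $M$.  By compactness, some elementary
extension of $M$ contains an increasing sequence $(a_i)_{i\in I}$ of
realizations of $p$.  Let $M(I)$ be its Skolem closure, so that
$M\preccurlyeq M(I)$.

If $i_1<\dots<i_n$, then $\seq{a_{i_1},\dots,a_{i_{n-1}}}\ll a_{i_n}$
by Lemma~\ref{key}(a), where the empty tuple is coded by $0$.  By
Lemma~\ref{key}(b), the type of $(a_{i_1},\dots,a_{i_n})$ over $M$ is
determined by that of $(a_{i_1},\dots,a_{i_{n-1}})$.  By induction, it
depends only on $n$.  Consequently every isomorphism $\pi\colon I\to J$
induces an isomorphism $M(I)\to M(J)$ over $M$, given by
\[t(a_{i_1},\dots,a_{i_n})\mapsto t(a_{\pi(i_1)},\dots,a_{\pi(i_n)})\;.
\]

It also follows that the construction is Borel, as $I$ ranges over the
orderings of a fixed countable set.  Indeed, list the expressions
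$t(a_{i_1},\dots,a_{i_n})$ once and for all.  Whether a formula holds
of some of these expressions depends only on how $I$ orders the
finitely many indices involved.  Deleting each expression which has
the same value as an earlier one, we obtain a copy of $M(I)$ with
domain $\omega$ whose elementary diagram is a Borel function of $I$.
We shall always use this copy.

\begin{prop}\label{gaps}
  The least gap of $M(I)$ is $M$.  The other gaps are those of the
  $a_i$, and they have order type $I$.
\end{prop}

\begin{proof}
  By Lemma~\ref{key}(a), the gaps of $0$ and of the $a_i$ are
  distinct.  Given $b\in M(I)$, write $b=t(a_{i_1},\dots,a_{i_n})$
  with $i_1<\dots<i_n$ and $n$ as small as possible.  If $n=0$, then
  $b\in M$, and $M$ is contained in the gap of $0$.  Otherwise $b$ is
  in the gap of $a_{i_n}$, by Lemma~\ref{key}(c).
\end{proof}

This already gives the first of the three results.

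\begin{thm}\label{all}
  For every completion $T$ of $\PA$, the class of countable models of
  $T$ is Borel complete.
\end{thm}

\begin{proof}
  Let $M$ be the prime model of $T$.  The map $I\mapsto M(I)$ is
  Borel, and takes isomorphic orders to isomorphic models.  Each
  element of $M$ is definable without parameters, so any isomorphism
  $M(I)\to M(J)$ of models of $T$ preserves $\ll$.  By
  Proposition~\ref{gaps}, it yields an isomorphism $I\to J$.
\end{proof}

For the study of cuts we need one more consequence of Lemma~\ref{key}.
Let $I+1$ be $I$ with a new last point, and regard $M(I)$ as an
elementary submodel of $M(I+1)$.

\begin{prop}\label{cons}
  $M(I)$ is a proper initial segment of $M(I+1)$.  If $D$ is definable
  with parameters in $M(I+1)$, then $D\cap M(I)$ is definable with
  parameters in $M(I)$.
\end{prop}

\begin{proof}
  Let $a$ be the last generator, so that $u\ll a$ for all $u\in M(I)$.
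  Each element of $M(I+1)$ has the form $t(u,a)$ with $u\in M(I)$.  By
  Lemma~\ref{key}(c), it lies in $M(I)$ or in the gap of $a$, which
  proves the first claim.  Likewise, $D$ is defined by a formula
  $\vp(\seq{x,u},a)$ with $u\in M(I)$.  By Lemma~\ref{key}(b) and
  elementarity, $\vp^\infty(\seq{x,u})$ defines $D\cap M(I)$ in
  $M(I)$.
\end{proof}

\section{Recursively saturated cuts}

An \emph{elementary cut} of a model is a proper initial segment which
is an elementary submodel.  Inductive satisfaction classes have long
been used in the study of such cuts; see for instance \cite{Kos} and
\cite[Chapter~10]{KS}.  In this section we use a rudimentary one to
prove the second result of Coskey and Kossak.

\begin{thm}\label{cuts}
  For every countable recursively saturated $M\models\PA$, the class
  of pairs $(M,K)$ in which $K$ is a recursively saturated elementary
  cut of $M$ is Borel complete.
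\end{thm}

Fix such an $M$, with domain $\omega$.  The resplendency theorem of
Barwise and Schlipf \cite{BS} and Ressayre \cite{Res} (see also
\cite[Chapter~15]{Kaye}) states that a countable recursively saturated
structure for a finite language can be expanded to satisfy any
recursive set of sentences, in a finite extension of that language,
which is consistent with its theory.

Let $\theta_0(x),\theta_1(x),\dots$ be a recursive list of the
parameter-free formulas of arithmetic in the variable $x$, and let $S$
be a new unary predicate.  Consider the induction axioms for the
language with $S$, together with the sentences
\[\forall x\,\bigl(\seq{k,x}\in S\leftrightarrow\theta_k(x)\bigr)
  \qquad(k\in\omega)\;.
\]
Any finitely many of these hold in $M$ for a suitable definable set
$S$.  By resplendency, they all hold in some expansion $(M,S)$.  Any
such expansion will do.

From now on, $M(I)$ denotes the result of applying
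Section~\ref{models} to $(M,S)$.  Thus gaps, and definability in
Proposition~\ref{cons}, refer to the language with $S$ and with
constants for $M$.  The isomorphisms induced by isomorphisms of linear
orders preserve this language.  All other isomorphisms below are only
required to preserve the arithmetic operations, and the cut in the
case of pairs.  We write $x\in s$ for the arithmetic formula saying
that the $x$th binary digit of $s$ is $1$.

Our first lemma is an instance of the classical back-and-forth
argument for recursively saturated models with the same standard
system.

\begin{lem}\label{same}
  For every countable $I$ there is an isomorphism
  $h_I\colon M(I)\to M$ of models of $\PA$, which depends on $I$ in a
  Borel way.
\end{lem}

\begin{proof}
  Let $A,B$ be the models $M,M(I)$ in either order.  Suppose that
  tuples $\bar a$ in $A$ and $\bar b$ in $B$ satisfy the same
  parameter-free formulas of arithmetic, as the empty tuples do, and
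  let $c\in A$.  Fix a nonstandard $e\in M$.  By induction in $A$,
  some $s<2^e$ codes the set $\{k<e:\seq{k,\seq{\bar a,c}}\in S\}$.
  By Proposition~\ref{gaps}, $M$ is an initial segment of $M(I)$, so
  $s\in M\subseteq B$.  For each standard $n$ we have
  \[B\models\exists y\,\forall k<n\,
    \bigl(\seq{k,\seq{\bar b,y}}\in S\leftrightarrow k\in s\bigr)\;.
  \]
  Indeed, this says that a certain Boolean combination of the formulas
  $\theta_k(\seq{\bar b,y})$, $k<n$, has a solution, and the same
  combination with $\bar a$ in place of $\bar b$ has the solution $c$.
  By overspill, the displayed statement holds for some nonstandard
  $n$, with a witness $d$.  Then $(\bar a,c)$ and $(\bar b,d)$ satisfy
  the same formulas of arithmetic.

  We can therefore build $h_I$ by going back and forth.  If at each
  step we take the first suitable element of the domain $\omega$, then
  $h_I$ is Borel in $I$.
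\end{proof}

Next we arrange for $I$ to be visible in every final segment of a
linear order; compare \cite{RS}.  Order $I\times\Z$ lexicographically,
so that each point of $I$ is replaced by a copy of $\Z$, and let
\[I^*=1+(I\times\Z)+1+(I\times\Z)+\cdots\qquad(\text{$\omega$ times})\;.
\]

\begin{lem}\label{tails}
  Let $I,J$ be nonempty linear orders.  If $I^*$ and $J^*$ have
  isomorphic nonempty final segments, then $I\cong J$.
\end{lem}

\begin{proof}
  In a nonempty final segment of $I^*$, the points with no immediate
  successor are exactly those coming from the summands $1$.  The open
  interval between the first two of them is a copy of $I\times\Z$.
  Identifying those of its points which are a finite distance apart,
  we recover $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cuts}]
  Given a linear order $I$ with domain $\omega$, let $K_I$ be the
  image of $M(I^*)$ under $h_{I^*+1}$.  It is an elementary cut of $M$
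  by Proposition~\ref{cons}.  It is isomorphic to $M$ by
  Lemma~\ref{same}, and hence is recursively saturated.  The map
  $I\mapsto(M,K_I)$ is Borel, and
  \[(M,K_I)\cong(M(I^*+1),M(I^*))\;.
  \]
  An isomorphism $I\to J$ induces an isomorphism
  $M(I^*+1)\to M(J^*+1)$ carrying $M(I^*)$ onto $M(J^*)$, so it gives
  $(M,K_I)\cong(M,K_J)$.

  Conversely, suppose that $g\colon M(I^*+1)\to M(J^*+1)$ is an
  isomorphism of models of $\PA$ which carries $K=M(I^*)$ onto
  $K'=M(J^*)$.  Let $R$ and $R'$ be the interpretations of $S$ in $K$
  and $K'$.  By induction in $M(I^*+1)$, the part of $S$ below the
  last generator has a code $s$.  Then $R=\{x\in K:x\in s\}$, and so
  \[g(R)=\{x\in K':x\in g(s)\}\;.
  \]
  By Proposition~\ref{cons}, $g(R)$ is definable with parameters in
  $(K',R')$.  Symmetrically, $g^{-1}(R')$ is definable with parameters
  in $(K,R)$.

  Now identify $K$ with $K'$ by means of $g$.  We have one model of
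  $\PA$ with two predicates $R$ and $R'$, each definable from the
  other and finitely many parameters.  It also contains two copies of
  $M$, interpreting the constants, and both are bounded.  Choose
  $d\in K$ above these parameters and above both copies of $M$.  For
  each $b\geq d$, the two expansions of $K$ have the same elements
  definable from parameters $\leq b$.  Hence their relations $\ll$
  agree on $\{b\in K:b\geq d\}$, and they divide this set into the
  same ordered family of gaps.  By Proposition~\ref{gaps}, this family
  is isomorphic to a nonempty final segment of $I^*$, and also to one
  of $J^*$.  Lemma~\ref{tails} gives $I\cong J$.
\end{proof}

\section{Conjugacy of automorphisms}

Automorphisms $f,f'$ of $M$ are conjugate exactly when
$(M,f)\cong(M,f')$, so conjugacy is again an isomorphism problem.  The
\emph{orbital} of a point $b$ under $f$ is the convex hull of
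$\{f^k(b):k\in\Z\}$.  The orbitals partition $M$ into convex sets, and
an automorphism conjugating $f$ to $f'$ carries the orbitals of $f$ to
those of $f'$, preserving their order.  This is the classical
conjugacy invariant for automorphisms of a linear order.  It appears
in Foreman's proof that conjugacy in $\Aut(\mathbb Q,<)$ is Borel
complete, which is described in \cite{CES}.  Here it lets us prove the
third result without appealing to Theorem~\ref{cuts}.

\begin{thm}\label{conj}
  If $M$ is a countable recursively saturated model of $\PA$, then
  conjugacy in $\Aut(M)$ is Borel complete.
\end{thm}

\begin{proof}
  Expand $M$ to $(M,S)$ as in the previous section.  Given a linear
  order $I$ with domain $\omega$, let $\tau_I$ be the automorphism of
  $M(I\times\Z)$ induced by the shift $(i,n)\mapsto(i,n+1)$, and put
  \[f_I=h_{I\times\Z}\circ\tau_I\circ h_{I\times\Z}^{-1}\in\Aut(M)\;.
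  \]
  The map $I\mapsto f_I$ is Borel.  An isomorphism $I\to J$ induces an
  isomorphism $M(I\times\Z)\to M(J\times\Z)$ which takes $\tau_I$ to
  $\tau_J$, so in this case $f_I$ and $f_J$ are conjugate.

  It remains to compute the orbitals of $\tau_I$.  The points of $M$
  are fixed.  By Proposition~\ref{gaps}, any other point $b$ is in the
  gap of some $a_{(i,n)}$.  Since $\tau_I$ preserves $S$ and the
  constants, $\tau_I^k(b)$ is in the gap of $a_{(i,n+k)}$.  The
  orbital of $b$ is therefore the union of the gaps of the $a_{(i,m)}$
  for $m\in\Z$.  Thus the orbitals of $f_I$ with more than one point
  have order type $I$.  In particular, if $f_I$ and $f_J$ are
  conjugate, then $I\cong J$.
\end{proof}

\end{document}
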